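\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\rr{\mathbb{R}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\ka{\kappa}
\def\cL{\mathcal{L}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\sG{\mathsf{G}}
\def\Go{\Gamma^\circ}
\def\uv{\underline{v}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\re}{Re}

\title[Relaxation limits on metric graphs]{All the relaxation limits of nonlocal evolution equations on metric graphs, with an error bound uniform in the junction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nonlocal diffusion on a finite metric graph with a rescaled convolution kernel inside the edges and an arbitrary nonnegative kernel near the vertices. We determine all the relaxation limits. They are exactly the heat equations with Feller--Wentzell vertex conditions with memory, on a graph obtained by gluing the edges anew. A Laplacian $\Delta_{A,B}$ is a limit if and only if it obeys the maximum principle, and symmetric kernels produce exactly the self-adjoint ones among these. For bounded, compactly supported convolution kernels we give a necessary and sufficient condition for convergence to $\Delta_{A,B}$. This answers a question of Ignat, Rossi and San Antol\'{\i}n. The condition comes from a quantitative theorem: every junction of width $\delta$ can be replaced by an explicit vertex condition with an error of order $\delta$, and the constant does not depend on the junction. This order is optimal.
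\end{abstract}

\maketitle

\section{Introduction}

Our aim is to find out which vertex conditions a nonlocal diffusion on a metric graph can produce when its jumps become short. A metric graph $\Gamma$ consists here of finitely many intervals, bounded or not, joined at their endpoints.

Such graphs model transport in thin branched media. The heat equation on $\Gamma$ has to be completed by a rule at the vertices. The usual rules read $A\underline u+B\underline u'=0$, where $\underline u$ and $\underline u'$ list the values and the inward derivatives of $u$ at the ends of the edges. They define the Laplacians $\Delta_{A,B}$ of \cite{BK,KS}. A nonlocal equation needs no such rule, because its kernel already says how mass passes between edges. We refer to \cite{AMRT} for these equations and to \cite{CERW} for their use in approximating Neumann problems.

Ignat, Rossi and San Antol\'{\i}n \cite{IRS} took the kernel $J_\eps(d(x,y))$, where $d$ is the distance in $\Gamma$ and $J_\eps(z)=\eps^{-3}J(z/\eps)$. They proved that the limit as $\eps\to0$, called the relaxation limit, is the heat equation with Kirchhoff conditions. They asked which conditions on the kernel lead to the other operators $\Delta_{A,B}$. Since all their functions $J$ give the same limit, we change the kernel near the vertices. We consider
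\begin{equation}\label{eq.nonlocal}
u^\eps_t(t,x)=\int_\Gamma K_\eps(x,y)\big(u^\eps(t,y)-u^\eps(t,x)\big)\,dy-q_\eps(x)u^\eps(t,x),\qquad u^\eps(0,\cdot)=f,
\end{equation}
where $K_\eps,q_\eps\ge0$. If $x$ is farther than $\delta=\delta(\eps)\to0$ from the vertices, we ask that $K_\eps(x,y)=J_\eps(d(x,y))$ and $q_\eps(x)=0$. The rest of the graph is the \emph{junction}. There we assume no symmetry, no scaling and no bound uniform in $\eps$. The junction may absorb particles, hold them for a long time or send them far away. The datum $f$ is supported away from the vertices.

\begin{theorem}\label{th.A}
Along a subsequence, the solutions of \eqref{eq.nonlocal} converge to a solution $u$ of the heat equation with vertex conditions of the following kind. The ends of the edges are grouped into new vertices $w$, at which $u$ is continuous and
\begin{equation}\label{eq.FW.time}
c_wu(t,w)+a_wu_t(t,w)-\sum_{j\in w}b_ju'_j(t)+\int\big(u(t,w)-u(t-s,y)\big)N_w(ds,dy)=0 .
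\end{equation}
Here $a_w,b_j,c_w\geq0$, $N_w$ is a positive measure, and $u=0$ for negative times. Conversely, every nondegenerate system of this kind is the limit of a family \eqref{eq.nonlocal}.
\end{theorem}

Without the delay $s$, \eqref{eq.FW.time} is the boundary condition of Feller and Wentzell; see \cite{Fe,IM}, and \cite{BP,KPS,We} for graphs. Vertex conditions of Caputo type, which are special cases, were postulated and solved in \cite{BCDP,BD}. Because of the delay, the limit of the semigroups \eqref{eq.nonlocal} need not be a semigroup.

The second result is quantitative. Let $\rho(x)$ be the distance from $x$ to the vertices and $\ell\in(0,\infty]$ the length of the shortest edge.

\begin{theorem}\label{th.B}
Let $J$ be bounded and supported in $[-1,1]$, and let $\delta\ge\eps$. A cell problem assigns to every junction a condition \eqref{eq.FW.time} whose solution $u$ satisfies
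\begin{equation}\label{eq.rate}
|u^\eps(t,x)-u(t,x)|\le Ce^{Ct/\ell^2}\,\delta\,\Big(\frac1{\rho(x)}+\frac1{\sqrt t}\Big)\|f\|_\infty
\end{equation}
for all data vanishing in the junction. The constant $C$ depends only on $J$.
\end{theorem}

This is a bound in total variation, and on a star graph it is uniform in time. Its order cannot be improved by choosing another vertex condition. The two theorems lead to the answer to the question of \cite{IRS}.

\begin{theorem}\label{th.C}
A Laplacian $\Delta_{A,B}$ is a relaxation limit of \eqref{eq.nonlocal} if and only if it obeys the maximum principle. The limits of symmetric kernels are exactly the self-adjoint $\Delta_{A,B}$ with this property. For $J$ as in Theorem \ref{th.B}, a given family converges to a Laplacian if and only if the three matrix limits \eqref{eq.crit} hold, and these limits determine the Laplacian.
\end{theorem}

The closest earlier results concern random walks on lattices. A walk perturbed in a fixed way on a finite set converges, under moment conditions, to a skew or Walsh Brownian motion \cite{HS,PP}; the survey \cite{Pi} also covers heavy-tailed exits. Simple random walks with a scale-dependent rule at the boundary approximate Feller's Brownian motions on one or two half-lines \cite{EFJP,EFM,LW,DA}, and \cite{EFJP} gives rates in the vague topology in several regimes. These works prove convergence of paths, which we do not discuss. Limits of local diffusions on graphs are treated in \cite{BR,KT}. To our knowledge, neither the set of all limits of arbitrary junctions nor a bound uniform over them was known.

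Let us describe the methods. For Theorem \ref{th.A} we apply Feller's argument to exit laws in space and time, after gluing the ends that no limit solution distinguishes. The difficulty in Theorem \ref{th.B} is that a particle visits the junction about $1/\eps$ times, and the junction may react to the exact point of entry. We show that the entry law dominates a multiple of a fixed measure, and we split it in the manner of Nummelin \cite{Nu}. This yields the cell problem. A boundary layer expansion then bounds the error made at each visit by $C\delta$ times the amount that the resolvent discounts during the next excursion. These amounts add up to at most one, whatever the junction does.

Section \ref{sect-nota} contains the definitions and Section \ref{sect-main} the precise statements. The three theorems are proved in Sections \ref{sect-class}, \ref{sect-rate} and \ref{sect-lap}. The Appendix contains three lemmas on the convolution operator on the line.

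\section{Notations and basic definitions}\label{sect-nota}

Each edge of $\Gamma$ is identified with $[0,l_e]$ or $[0,\infty)$, and the degrees of the vertices are arbitrary. We write $\Go$ for the union of the open edges and $\|\cdot\|$ for the supremum norm. The finite endpoints of the edges, all regarded as distinct, are the \emph{ends} $j=1,\dots,n$. If $v$ is $C^1$ on each closed edge, $v_j$ and $v_j'$ are its value and its inward derivative at the end $j$. They form the vectors $\uv,\uv'\in\mathbb C^n$. We put $\one=(1,\dots,1)$.

For $\re\la>0$ let $R_D(\la)$ be the resolvent of $\partial_x^2$ with Dirichlet conditions at all ends. Let $\varphi_j^\la$ be the bounded solution of $\varphi''=\la\varphi$ that equals $1$ at the end $j$ and $0$ at the other ends, and let $(\Lambda_\la)_{jk}=(\varphi_k^\la)'_j$. For bounded $f$, the bounded solutions of $\la v-v''=f$ on $\Go$ are parametrized by $\uv$, and
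\begin{equation}\label{eq.param}
v=R_D(\la)f+\sum_jv_j\varphi_j^\la,\qquad \uv'-\Lambda_\la\uv=\Big(\int_\Gamma f\varphi_j^\la\Big)_{j=1}^n .
\end{equation}

As in \cite{IRS}, $J\in L^1(\rr)$ is nonnegative, even and nonincreasing on $(0,\infty)$, with $\frac12\int z^2J(z)\,dz=1$. The \emph{free walk} is the process on $\rr$ with jump kernel $J_\eps$. We use two classical facts about it. As $\eps\to0$, it converges in law to the Brownian motion with generator $\partial_x^2$ (Donsker's theorem). Its law at time $s$ approaches $G_s(z)\,dz=(4\pi s)^{-1/2}e^{-z^2/4s}dz$ in total variation, uniformly for $s\ge s_0>0$. The second fact is Prokhorov's local limit theorem \cite[Ch.~4]{IL}, after conditioning on the number of jumps.

Let $Z=\{x\in\Go:\rho(x)\le\delta\}$ be the junction, $Z_j$ its part adjacent to the end $j$, and $\Omega=\Go\setminus Z$. We always assume $\delta<\ell/2$. The operator $\cL_\eps$ on the right of \eqref{eq.nonlocal} is \emph{admissible} if $K_\eps,q_\eps$ are nonnegative Borel functions, $\int K_\eps(\cdot,y)\,dy+q_\eps$ is bounded, and
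\[
K_\eps(x,y)=J_\eps(d(x,y)),\qquad q_\eps(x)=0\qquad\text{for }x\in\Omega .
\]
An \emph{admissible family}, or sequence, is one with $\eps\to0$ and $\delta(\eps)\to0$. The operator $\cL_\eps$ acts on bounded Borel functions and generates a jump process $X^\eps$, killed at rate $q_\eps$. We write $u^\eps=e^{t\cL_\eps}f$ and $R_\eps(\la)=(\la-\cL_\eps)^{-1}$.

A \emph{Feller--Wentzell condition with memory} $\cF$ consists of the following data.
\begin{itemize}
\item A partition of the ends into classes $w$. Gluing each class to a point gives a graph $\widehat\Gamma$ with distance $\hat d\le\infty$. We put $D_w(s,y)=\min\{1,s+\hat d(y,w)\}$.
\item Numbers $a_w,c_w\ge0$ for each class and $b_j\ge0$ for each end.
\item For each class, a positive measure $N_w$ on $([0,\infty)\times\widehat\Gamma)\setminus\{(0,w)\}$ with $\int D_w\,dN_w<\infty$.
\end{itemize}
We require $\cF$ to be \emph{nondegenerate}: there is no nonempty set $S$ of classes such that, for every $w\in S$, we have $a_w=c_w=\sum_{j\in w}b_j=0$ and $N_w$ is carried by $\{0\}\times S$. The Laplace transform of \eqref{eq.FW.time} is $\Phi_w^\la(v)=0$, where
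\[
\Phi^\la_w(v)=(c_w+\la a_w)v(w)-\sum_{j\in w}b_jv_j'+\int\big(v(w)-e^{-\la s}v(y)\big)N_w(ds,dy).
\]

\begin{lemma}\label{lem.max}
Let $\la>0$ and $M\ge0$. Let $v$ be real, continuous on $\widehat\Gamma$ and of class $W^{2,\infty}$ on each edge. If $\la v-v''\le\la M$ and $\Phi_w^\la(v)\le0$ for all $w$, then $v\le M$.
\end{lemma}

\begin{proof}
On each edge $(v-M)^+$ is bounded and convex, and it is strictly convex where it is positive. Suppose that it is not zero. Then $v$ attains its maximum, the set $S$ of maximum points consists of vertices, and $v_j'<0$ for $j\in w\in S$. For $w\in S$ every term of $\Phi_w^\la(v)$ is nonnegative, and so it vanishes. This contradicts nondegeneracy.
\end{proof}

By \eqref{eq.param}, the problem $\la v-v''=f$, $v\in C(\widehat\Gamma)$, $\Phi_w^\la(v)=0$ is a square linear system. By the lemma it has a unique bounded solution $v=R_\cF(\la)f$, and $\la R_\cF(\la)$ is a positive contraction. For $f\in C_c(\Go)$, the \emph{solution of the heat equation with the condition $\cF$} is the bounded continuous function on $(0,\infty)\times\Go$ whose Laplace transform is $R_\cF(\la)f$. It is unique and satisfies $u_t=u_{xx}$. Its existence, with $|u|\le\|f\|$, is part of Theorem \ref{th.class}.

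Let $A,B$ be complex $n\times n$ matrices with $\operatorname{rank}(A,B)=n$. Solutions for $\Delta_{A,B}$ are defined in the same way from the bounded solutions of
\begin{equation}\label{eq.AB}
\la v-v''=f,\qquad A\uv+B\uv'=0,\qquad\la>0 .
\end{equation}
We say that $\Delta_{A,B}$ \emph{obeys the maximum principle} if \eqref{eq.AB} has a solution with $0\le\la v\le1$ whenever $\la>0$, $f\in C_c(\Go)$ and $0\le f\le1$.

An admissible family \emph{relaxes} to $\cF$, or to $\Delta_{A,B}$, if for every $f\in C_c(\Go)$ the functions $u^\eps$ converge to the corresponding solution, locally uniformly in $(0,\infty)\times\Go$.

\section{Main results}\label{sect-main}

\subsection{The set of relaxation limits}

\begin{theorem}\label{th.class}
{\rm(i)} Every admissible sequence has a subsequence that relaxes to a Feller--Wentzell condition with memory.

{\rm(ii)} For every such condition there is an admissible family that relaxes to it.
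\end{theorem}

For instance, $a_w=0$ and $N_w=0$ give weighted Kirchhoff conditions with absorption. Measures carried by $\{0\}\times\{\text{vertices}\}$ give semipermeable membranes. The measure $N_w=s^{-1-\gamma}ds\otimes\delta_w$, $0<\gamma<1$, gives a fractional time derivative at $w$.

\subsection{A uniform error bound}\label{sub.cell}
Here $J$ is also bounded and supported in $[-1,1]$, and $\delta\ge\eps$. We describe the cell problem for $\eps=1$. The general case is obtained by multiplying lengths by $\eps$ and times by $\eps^2$.

For $z>-1$ let $H(z,\cdot)$ be the law of the first position in $(-1,0]$ of the free walk started at $z$. Put $h(z)=z-\int z'H(z,dz')$. Lemma \ref{lem.half} gives a probability $\nu$ on $(-1,0]$ and positive constants, depending only on $J$, such that for $z>0$
\begin{equation}\label{eq.doeblin}
H(z,\cdot)\ge\bar\alpha(z)\nu,\qquad\bar\alpha(z)=\max\{\alpha_0,1-C_1e^{-c_1z}\},\qquad\max\{c,z\}\le h(z)\le z+1 .
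\end{equation}
Fix $C_0\ge1$ such that $h/\bar\alpha\le z+C_0-1$ for $z>0$, and define
\[
\sigma=C_0\delta,\qquad y(z)=\Big(\frac{h(z)}{\bar\alpha(z)}-\sigma\Big)^+,\qquad\alpha(z)=\frac{h(z)}{y(z)+\sigma},\qquad\widetilde H=H-\alpha\nu .
\]
Then $\widetilde H\ge0$ has mass $1-\alpha$, and
\begin{equation}\label{eq.alpha}
0\le z-y\le\sigma,\qquad0\le h/\alpha-h\le\sigma,\qquad\inf\alpha>0,\qquad y=0\ \text{ for }z\le\delta .
\end{equation}

We describe $x\in\Omega$ by the nearest end $j$ of its edge and by its depth $z=\rho(x)-\delta$. We identify $(-1,0]$ with the \emph{layer} $Z_j\cap\{\rho>\delta-1\}$, and we call $\nu_j$ the copy of $\nu$ on this layer. In this way $H$, $\nu$ and $\widetilde H$ become kernels from $\Omega$ to $Z$. Let $Y(x)$ be the point of the same closed edge at distance $y(z)$ from $j$.

Start the process at $x\in Z$ and run it until the time $\tau$ at which it enters $\Omega$, say at $x'$. With probability $\alpha(x')$, stop and record $Y(x')$. Otherwise put the particle back in $Z$ at once, with a law proportional to $\widetilde H(x',\cdot)$, and repeat. Let $\mu_x(ds,dy)$ be the law, possibly defective, of the total time and the recorded point. Equivalently, $g(x)=\int e^{-\la s}v(y)\mu_x(ds,dy)$ is the unique bounded solution of the cell problem
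\begin{equation}\label{eq.cell}
g=\Pi_\la\big(\alpha\,v\circ Y+\widetilde Hg\big)\quad\text{in }Z,\qquad\text{where }\ \Pi_\la F(x)=\mathbb E_x\big[e^{-\la\tau}F(X_\tau);\,\tau<\infty\big].
\end{equation}
Put $\mu_j=\int\mu_x\,\nu_j(dx)$. The \emph{effective condition} $\cF_\eps$ of the junction is
\begin{equation}\label{eq.eff}
v_j-\sigma v_j'=\int e^{-\la s}v(y)\,\mu_j(ds,dy),\qquad j=1,\dots,n .
\end{equation}
It is a Feller--Wentzell condition with memory in which no ends are glued.

\begin{theorem}\label{th.rate}
Let $\cL_\eps$ be admissible and $f\in C_c(\Omega)$. There are $C,c>0$, depending only on $J$, with the following properties.

{\rm(i)} The solution $u$ with the condition \eqref{eq.eff} satisfies \eqref{eq.rate} for all $t>0$ and $x\in\Go$.

{\rm(ii)} Suppose that $K_\eps(x,y)=0$ for $x\in Z$ and $\rho(y)>2\delta$. Let $P_{jk}=\mu_j([0,\infty)\times\{k\})$ and $\bar\tau=\max_j\int s\,d\mu_j$. Then the solution with the Robin condition $\sigma\uv'=(I-P)\uv$ satisfies \eqref{eq.rate} with $\delta+\bar\tau/\delta$ in place of $\delta$.

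{\rm(iii)} Let $\Gamma=[0,\infty)$ and let $\eps$ be small. There is an admissible operator with $\delta=\eps$ such that, for every Feller--Wentzell condition with memory,
\[
\sup_{f\in C_c(\Omega),\ \|f\|\le1}\ \int_0^\infty e^{-t}|u^\eps(t,1)-u(t,1)|\,dt\ge c\eps .
\]
\end{theorem}

\begin{remark}
Part (i) also concerns large times. Let $\eps=1$. Let the kernel be arbitrary on all the finite edges and on the part $|x|\le2$ of the infinite ones. A piecewise affine change of variables places the finite edges inside the part $|x|\le1$ of the star graph formed by the infinite edges. For data and points in $|x|>2$, the solution is therefore within $C(|x|^{-1}+t^{-1/2})\|f\|$ of a solution of the heat equation on the star. Thus the compact core can be reduced to a point, as in \cite{IRS}, with a constant that does not depend on the core.
\end{remark}

\subsection{The Laplacians $\Delta_{A,B}$}
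Write $\varphi_k=\varphi_k^1$, $\Lambda=\Lambda_1$, $\bar\rho=\min\{1,\rho(y)\}$ and $\bar s=\min\{1,s\}$. With $\sigma$ and $\mu_j$ from \eqref{eq.eff}, define the $n\times n$ matrices
\[
\langle F\rangle_{jk}=\int e^{-s}F(s,y)\varphi_k(y)\,\mu_j(ds,dy),\qquad\sG=\big(I-\sigma\Lambda-\langle1\rangle\big)^{-1}.
\]

\begin{theorem}\label{th.lap}
{\rm(i)} Some admissible family relaxes to $\Delta_{A,B}$ if and only if $\Delta_{A,B}$ obeys the maximum principle.

{\rm(ii)} The limits of admissible sequences with $K_\eps(x,y)=K_\eps(y,x)$ are exactly the self-adjoint $\Delta_{A,B}$ that obey the maximum principle.

{\rm(iii)} Let $J$ and $\delta$ be as in Section \ref{sub.cell}. An admissible family relaxes to some $\Delta_{A,B}$ if and only if there is a matrix $T$ such that, as $\eps\to0$,
\begin{equation}\label{eq.crit}
\sG\big(\sigma I+\langle\bar\rho\rangle\big)\to T,\qquad\sG\langle\bar\rho^{\,2}\rangle\to0,\qquad\sG\langle\bar s\rangle T\to0 .
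\end{equation}
In that case one can take $A=I+T\Lambda$ and $B=-T$.

{\rm(iv)} For junctions as in Theorem \ref{th.rate}{\rm(ii)} with $\bar\tau=o(\delta)$, the family relaxes to $\Delta_{A,B}$ if and only if the subspaces $\ker(P-I,\sigma I)$ of $\mathbb C^{2n}$ converge to $\ker(A,B)$.
\end{theorem}

The second limit in \eqref{eq.crit} is a Lindeberg condition, which excludes long jumps. The third one excludes trapping.

\begin{remark}
On a star graph, let $\cL_\eps$ be the rescaling of a fixed junction as in Theorem \ref{th.rate}(ii) with $\bar\tau<\infty$. Then $P$ does not depend on $\eps$. If $P$ is stochastic and irreducible, with invariant law $\pi$, part (iv) gives continuity and the weighted Kirchhoff condition $\sum_j\pi_ju_j'=0$. Compare \cite{PP} for lattices.
\end{remark}

\section{Classification of the limits}\label{sect-class}

\begin{lemma}\label{lem.compact}
Every admissible sequence has a subsequence along which, for all $f\in C_c(\Go)$, $u^\eps$ converges locally uniformly in $(0,\infty)\times\Go$ to a continuous function $u$. For $\la>0$ the Laplace transform $v$ of $u$ solves $\la v-v''=f$, and $R_\eps(\la)f\to v$ uniformly on $\{\rho\ge r\}$ for every $r>0$.
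\end{lemma}

\begin{proof}
Spheres in $\Gamma$ have a bounded number of points. Hence jumps from $\Omega$ longer than $\eta$ occur at a rate of at most
\begin{equation}\label{eq.long}
C(\Gamma)\,\eta^{-2}\int_{\eta/\eps}^\infty z^2J(z)\,dz ,
\end{equation}
which tends to zero for fixed $\eta$. So, in bounded time and until it leaves $\{\rho>\eta\}$, the process $X^\eps$ coincides with the free walk outside an event of probability $o(1)$.

Fix a compact subset of $(0,\infty)\times\{\rho>2\eta\}$ and a small $s_0$. For $(t,x)$ in this set and $s_0\le s\le2s_0$, the Markov property and the convergence in total variation give
\[
\Big|u^\eps(t,x)-\int_{-\eta}^\eta G_s(z)u^\eps(t-s,x+z)\,dz\Big|\le\big(Cs_0\eta^{-2}+o(1)\big)\|f\| .
\]
We apply this at two nearby points with the same value of $t-s$, and we see that $u^\eps$ is asymptotically equicontinuous. The Arzel\`a--Ascoli argument, applied to a countable dense set of data, gives the subsequence.

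By dominated convergence $R_\eps(\la)f\to v$ locally uniformly. Far out on the infinite edges $R_\eps(\la)f$ is uniformly small, by the comparison with the free walk. Finally, if $\tau$ is the exit time from an interval compactly contained in an edge, then
\[
R_\eps(\la)f(x)=\mathbb E_x\Big[\int_0^\tau e^{-\la t}f(X^\eps_t)\,dt+e^{-\la\tau}R_\eps(\la)f(X^\eps_\tau)\Big].
\]
By Donsker's theorem $v$ satisfies the same identity for Brownian motion. Hence $\la v-v''=f$.
\end{proof}

Consequently, relaxation follows from the convergence of $R_\eps(\la)f$ in distributions. These functions are equicontinuous in $\la$ and $f$, so it suffices to consider countably many $\la$, $f$ and test functions. This gives a \emph{diagonal principle}. Suppose that each $\cF_m$ is a relaxation limit, and that $R_{\cF_m}(\la)f$ converges for all $\la$ and $f$ to the resolvent of some vertex condition. Then this condition is also a relaxation limit.

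\begin{proof}[Proof of Theorem \ref{th.class}]
In Steps I--III we work along the subsequence of Lemma \ref{lem.compact}, and $v$ is the limit associated with $\la>0$ and $f\in C_c(\Go)$.

{\bf Step I. Exit laws.} Let $\rho(x)<r<\ell/2$, and let $\pi^{\eps,r}_x$ be the law of the time and the place at which $X^\eps$, started at $x$, enters $\{\rho\ge r\}$. If $f$ is supported in $\{\rho>r\}$, then
\[
R_\eps(\la)f(x)=\int e^{-\la s}R_\eps(\la)f(y)\,\pi_x^{\eps,r}(ds,dy).
\]
The function $e^{-\la s}v(y)$ vanishes at infinity. We take vague limits along subsequences, first as $\eps\to0$ and then as $x$ tends to an end $j$. This gives subprobabilities $\pi^r_j$ on $[0,\infty)\times\{\rho\ge r\}$, independent of $\la$ and $f$, with
\begin{equation}\label{eq.exit}
v_j=\int e^{-\la s}v(y)\,\pi_j^r(ds,dy)\qquad\text{if }\operatorname{supp}f\subset\{\rho>r\}.
\end{equation}

{\bf Step II. The vertex conditions.} Put two ends $j,k$ in the same class if $v_j=v_k$ for all $\la$ and $f$. Then every $v$ is continuous on $\widehat\Gamma$. Fix a class $w$ and one of its ends $k$. Let $\mathbb X$ be the one-point compactification of $[0,\infty)\times\widehat\Gamma$. Place the missing mass of $\pi_k^r$ at $\infty$, and set $D_w(\infty)=1$.

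For $(s,y)$ near $(0,w)$ let $\theta_0=s/D_w$. For $j\in w$ let $\theta_j=\rho(y)/D_w$ if $y$ lies next to the end $j$, and $\theta_j=0$ otherwise. The vector $\theta$ belongs to a simplex. Let $\mathbb X_w$ be the compact metrizable space obtained from $\mathbb X$ by replacing $(0,w)$ with this simplex, so that a sequence tending to $(0,w)$ converges when $\theta$ does. Since $v$ is $C^1$ on each closed edge, the function
\[
F(s,y)=\frac{v(w)-e^{-\la s}v(y)}{D_w(s,y)}
\]
extends continuously to $\mathbb X_w$. It equals $v(w)$ at $\infty$ and $\la\theta_0v(w)-\sum_{j\in w}\theta_jv_j'$ on the simplex.

Normalize $D_w\pi^r_k$ to a probability on $\mathbb X_w$, and let $\pi$ be a weak limit point as $r\to0$. By \eqref{eq.exit}, $\int F\,d\pi=0$ for all $\la$ and $f$. Let $c_w=\pi(\{\infty\})$. Let $a_w$ and $b_j$ be the integrals of $\theta_0$ and $\theta_j$ over the simplex, and let $N_w=\pi/D_w$ on the remaining set. Then $\Phi_w^\la(v)=0$, and
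\begin{equation}\label{eq.norm}
c_w+a_w+\sum_{j\in w}b_j+\int D_w\,dN_w=1 .
\end{equation}

{\bf Step III. Nondegeneracy.} Suppose that a set $S$ violates the definition. By \eqref{eq.norm}, the measures $N_w$, $w\in S$, are after normalization the transition laws of a Markov chain on $S$ that moves at every step. Every $v$ is harmonic for this chain, so it is constant on a closed irreducible subset of $S$. Such a subset contains at least two classes, which contradicts the definition of the classes. Hence the data form a condition $\cF$, and $v=R_\cF(\la)f$. This proves (i).

{\bf Step IV. Elementary conditions are limits.} Call a condition \emph{elementary} if it reads $v_j=\int e^{-\la s}v(y)\,d\pi_j$ for all $j$, where
\begin{equation}\label{eq.erlang}
\pi_j=\sum_ip_{ji}\,\mathcal E_{ji}(ds)\otimes g_{ji}(y)\,dy,\qquad p_{ji}\ge0,\qquad\sum_ip_{ji}\le1 .
\end{equation}
Here the sum is finite, $g_{ji}\in C_c(\Go)$ is a probability density, and $\mathcal E_{ji}$ is the law of a sum of $m_{ji}\geq1$ independent exponential times.

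Let $\delta\to0$ so slowly that \eqref{eq.long} tends to zero for $\eta=\delta/2$. In $Z_j\cap\{\rho\le\delta/2\}$ choose disjoint intervals, $m_{ji}$ of them for each $i$. Define $K_\eps$ and $q_\eps$ in $Z$ by the following rules. A particle in $Z_j\cap\{\rho>\delta/2\}$ waits for an exponential time of mean $\eps$. With probability $p_{ji}$ it then jumps to a uniform point of the first interval of the $i$th group, and with the remaining probability it is killed. It visits the intervals of the group in order, with the prescribed exponential holding times, and it leaves the last one with the law $g_{ji}$. On the rest of $Z$ all rates are zero.

On $Z_j\cap\{\rho>\delta/2\}$ the function $R_\eps(\la)f$ equals the constant $(1+\eps\la)^{-1}\int e^{-\la s}R_\eps(\la)f\,d\pi_j$. Along a convergent subsequence this constant tends to $\int e^{-\la s}v\,d\pi_j$. By the choice of $\delta$, a particle started in $\Omega$ follows the free walk until it enters $Z$, and it enters through $\{\rho>\delta/2\}$, with probability tending to one. If it starts near $j$, then with probability near one it enters $Z_j$ after a short time. Hence $v_j=\int e^{-\la s}v\,d\pi_j$. By uniqueness, the whole family relaxes to the elementary condition.

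{\bf Step V. Density.} Given $\cF$ and a small $r>0$, let $x_j^r$ be the point at distance $r$ from the end $j$. Consider the finite measure
\[
N_w|_{\{D_w>r\}}+\frac{a_w}r\,\delta_{(r,w)}+\sum_{j\in w}\frac{b_j}r\,\delta_{(0,x_j^r)} .
\]
Let $N_w^r$ be a multiple of a measure \eqref{eq.erlang} that has the same mass and lies within $r$ of it in the bounded Lipschitz distance. As $r\to0$,
\[
c_wv(w)+\int\big(v(w)-e^{-\la s}v(y)\big)\,dN_w^r\longrightarrow\Phi_w^\la(v),
\]
uniformly for $v\in C(\widehat\Gamma)$ bounded in $W^{2,\infty}$ on each edge. Nondegeneracy gives $c_w+|N_w^r|>0$ for small $r$. Take $\pi_j=N_w^r/(c_w+|N_w^r|)$ for all $j\in w$. The solutions of these elementary conditions are continuous on $\widehat\Gamma$ and bounded by $\|f\|/\la$. By \eqref{eq.param} they are precompact in $W^{2,\infty}$, and every limit point equals $R_\cF(\la)f$. The diagonal principle proves (ii).
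\end{proof}

\section{The uniform error bound}\label{sect-rate}

The estimate \eqref{eq.rate} is invariant under dilations, so we take $\eps=1$ and $\delta\ge1$. We write $\cL=\cL_1$ and $R=R_1$, and $L$ for the generator of the free walk. In $\Omega$ we have $\cL=L$ in the coordinate of each edge. Throughout this section $\re\la>0$, $\ka=|\la|^{1/2}$, and all constants depend only on $J$.

\subsection{The effective problem}

\begin{lemma}\label{lem.local}
There is $K_0\ge1$ with the following property. If $\ka\ell\ge K_0$, $f$ is bounded and $e\in\mathbb C^n$, the problem
\[
\la v-v''=f,\qquad v_j-\sigma v_j'-\int e^{-\la s}v\,d\mu_j=e_j
\]
has a unique bounded solution, and $\ka^2\|v\|+\ka\|v'\|+\|v''\|\le C(\|f\|+\ka\|e\|/\sigma)$.
\end{lemma}

\begin{proof}
Let $\zeta=\sqrt\la$, so that $\re\zeta\ge\ka/\sqrt2$, and let $m_0=\min\{1,\ka\rho\}$. By odd reflection, $|R_D(\la)f|\le C\ka^{-2}m_0\|f\|$ and $|(R_D(\la)f)'|\le C\ka^{-1}\|f\|$. On an edge of length $l$ with ends $j,k$, in the coordinate $x$ measured from $j$, we have $\varphi_k^\la=\sinh\zeta x/\sinh\zeta l$ and $\varphi^\la_j=e^{-\zeta x}-e^{-\zeta l}\varphi^\la_k$. For large $K_0$ it follows that
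\[
\sum_k|\varphi^\la_k|\le1-cm_0,\qquad|(\Lambda_\la\uv)_j+\zeta v_j|\le\tfrac14\ka\|\uv\| .
\]
Insert \eqref{eq.param} in the vertex condition at an end with $|v_j|=\|\uv\|$. Since $|1+\sigma\zeta|\ge1+\sigma\ka/\sqrt2$ and $\mu_j$ has mass at most one, we get
\[
c\Big(\sigma\ka+\int m_0\,d\mu_j\Big)\|\uv\|\le C\ka^{-2}\Big(\sigma\ka+\int m_0\,d\mu_j\Big)\|f\|+\|e\| .
\]
This gives the estimate and uniqueness. Existence follows because the system is square.
\end{proof}

\subsection{Resolvent estimates}
In this subsection we assume that
\begin{equation}\label{eq.range}
K_0/\ell\le\ka\le c_0/\delta,
\end{equation}
where $c_0\le1/8$ is a small constant. On $\Omega$ put $m=\min\{1,\ka(1+z)\}\ge\ka$. Let $\cG F+\cH g$ be the bounded solution of $(\ka^2-L)w=F$ in $\Omega$ with $w=g$ on the layers. The parameter $\ka^2$ is real, so $\cG$ and $\cH$ are positive. On a given edge, $z_j$ denotes the distance to its end $j$ minus $\delta$, and sums over $j$ run over its one or two ends.

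\begin{lemma}\label{lem.barrier}
We have $cm\le1-\cH1=\ka^2\cG1\le Cm$, $\ \cH1\ge e^{-C\ka(1+z)}$ and $\cG(e^{-c_1z})\le C$.
\end{lemma}

\begin{proof}
Let $\tilde\ka>0$ solve $\int J(z)(\cosh\tilde\ka z-1)\,dz=\ka^2$. It is comparable to $\ka$, and $e^{\pm\tilde\ka z}$ are annihilated by $\ka^2-L$. Let $2l\ge1/(2\ka)$ be the length of a component of $\Omega$. The comparison principle gives
\[
e^{-\tilde\ka(1+z)}\le\cH1\le\frac{\cosh\tilde\ka(l-z)}{\cosh\tilde\ka l},
\]
where the last term means $e^{-\tilde\ka z}$ if $l=\infty$. Thus $c\min\{1,\ka z\}\le\ka^2\cG1\le Cm$. For $z\le1$ the inequality $\cG1\ge cJ*\cG1$ improves the lower bound to $c\ka$. Finally, $U=\sum_j(e^{c_1}-e^{-c_1z_j})$ is bounded, nonnegative also on the layers, and $(\ka^2-L)U\ge ce^{-c_1z}$.
\end{proof}

The next lemma compares one excursion into $\Omega$ with one step of the cell problem. The factor $m$ in \eqref{eq.one} is what makes the final bound independent of the junction.

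\begin{lemma}\label{lem.edge}
Let $\ka^2\|v\|+\ka\|v'\|+\|v''\|\le1$. Let $g$ satisfy $\ka^2\|g\|\le1$ and $\nu_j(g)=v_j-\sigma v_j'$ for all $j$. Then $w^*=\cG(\ka^2v-v'')+\cH g$ satisfies, in $\Omega$,
\begin{align}
|w^*-\alpha\,v\circ Y-\widetilde Hg|&\le C\delta\ka^{-1}m,\label{eq.one}\\
|w^*-v-(H-\nu)g|&\le C\delta\ka^{-1}.\label{eq.two}
\end{align}
\end{lemma}

\begin{proof}
We work on one edge and extend $v$ to $\rr$ as a $C^1$ function that is affine outside the edge. When we consider the end $j$, the argument of $v$ is the coordinate measured from $j$. In particular $v(-\sigma)=\nu_j(g)$.

Let $g_j(z')=g(z')-v_j'z'$ on the layer of $j$, and put
\[
\beta_j=Hg_j-\nu(g_j),\qquad\eta_j=\nu(g_j)-v(\delta).
\]
Then $L\beta_j=0$ on $(0,\infty)$ and $|\eta_j|\le C\delta/\ka$. By \eqref{eq.doeblin}, $|\beta_j(z)|\le C\ka^{-2}e^{-c_1z}$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,1/8]$ and to $0$ on $[1/4,\infty)$. With the measure $\mathfrak b$ of Lemma \ref{lem.inter}, define
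\[
W=v-\mathfrak b*v''+\sum_j\big(\beta_j(z_j)+\eta_j\chi(\ka z_j)\big).
\]
By that lemma,
\begin{equation}\label{eq.resid}
|(\ka^2-L)W-(\ka^2v-v'')|\le C(\delta\ka+e^{-c_1z})\qquad\text{in }\Omega .
\end{equation}
Let $j$ be the nearest end. The other end, if there is one, has depth at least $1/(4\ka)$, so it contributes $O(1)$ to $W$. Since $Hg_j=Hg+v_j'(h-z)$, we obtain
\begin{equation}\label{eq.W}
W=Hg+v(\delta+z)-v(\delta)+v_j'(h-z)+O(1)\qquad\text{for }-1<z\le\frac1{8\ka}.
\end{equation}
On the layer $h=0$, and so $W=g+O(\delta)$. Together with \eqref{eq.resid} and Lemma \ref{lem.barrier}, this gives
\[
|W-w^*|\le C\delta\ka^{-1}m+C\delta\le C\delta\ka^{-1}m .
\]
It remains to prove the two estimates for $W$. Estimate \eqref{eq.two} is clear from the definition of $W$.

Suppose that $\ka z\ge1/8$, so that $m\ge1/8$. Then $W=v+O(\delta/\ka)$. By \eqref{eq.alpha}, $|v\circ Y-v|\le C\delta/\ka$ and $1-\alpha\le\sigma/h\le C\delta\ka$. This gives \eqref{eq.one}.

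Suppose that $0<\ka z\le1/8$, so that $m=\ka(1+z)$. Since $0\le h-z\le1$, \eqref{eq.W} gives
\[
W=Hg+\int_0^hv'(\delta+s)\,ds+O(\delta+z).
\]
On the other hand,
\[
\alpha\,v\circ Y+\widetilde Hg=Hg+\alpha\big(v(h/\alpha-\sigma)-v(-\sigma)\big)=Hg+\int_0^hv'(s/\alpha-\sigma)\,ds .
\]
By \eqref{eq.alpha}, the arguments of $v'$ in the two integrals differ by at most $C\delta$. The difference of the two expressions is therefore $O(\delta(1+z))$, which is \eqref{eq.one}.
\end{proof}

\begin{lemma}\label{lem.res}
Let $\|f\|\le1$ and $f=0$ in $Z$. Let $v$ solve $\la v-v''=f$ with \eqref{eq.eff}, and let $g$ solve \eqref{eq.cell}. If $c_0$ is small enough, then
\[
|R(\la)f-v-(H-\nu)g|\le C\delta/\ka\qquad\text{in }\Omega .
\]
\end{lemma}

\begin{proof}
There is no comparison principle for complex $\la$, so we first replace $\la$ by $\ka^2$ in $\Omega$. Let $w=SF$ solve $(\ka^2-\cL)w=F$ in $\Omega$ and $(\la-\cL)w=0$ in $Z$. This means that $w=\cG F+\cH w$ in $\Omega$ and $w=\Pi_\la w$ in $Z$. The solution exists and is unique, because $\|\Pi_\la\|\le1$ and $\|\cH\|\le1-c\ka$.

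Suppose that $e=\Pi_\la(\cH e+E)$ with $|E|\le\eta m$. By Lemma \ref{lem.barrier},
\begin{equation}\label{eq.stab}
\|e\|\le\sup_\Omega\big((1-cm)\|e\|+\eta m\big),\qquad\text{and therefore}\qquad\|e\|\le\eta/c .
\end{equation}
Taking $E=\cG F$ and using Lemma \ref{lem.barrier} again, we find that
\begin{equation}\label{eq.S}
|F|\le\delta\ka+e^{-c_1z}\quad\Longrightarrow\quad\|SF\|\le C\delta/\ka .
\end{equation}

By Lemma \ref{lem.local} and \eqref{eq.eff}, Lemma \ref{lem.edge} applies to a fixed multiple of $(v,g)$. Let $w=S(\ka^2v-v'')$, and let $e=w-g$ in $Z$. Then $w=w^*+\cH e$ in $\Omega$, and \eqref{eq.cell} gives
\[
e=\Pi_\la\big(\cH e+w^*-\alpha\,v\circ Y-\widetilde Hg\big).
\]
By \eqref{eq.one} and \eqref{eq.stab}, $\|e\|\le C\delta/\ka$. Then \eqref{eq.two} shows that $w$ satisfies the estimate claimed for $R(\la)f$. In particular $\|w\|\le C\ka^{-2}$, and $F_1=(\ka^2-\la)(w-v)1_\Omega$ obeys $|F_1|\le C(\delta\ka+e^{-c_1z})$.

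We now restore $\la$. We have $(\la-\cL)w=f-F_1$. By \eqref{eq.S}, $w_1=SF_1$ satisfies $\|w_1\|\le C\delta/\ka$, and
\begin{equation}\label{eq.iter}
R(\la)f=w+w_1+(\ka^2-\la)R(\la)(w_11_\Omega).
\end{equation}
Let $\mathcal N\le1/\re\la$ be the norm of $R(\la)$ on functions vanishing in $Z$. By \eqref{eq.iter}, $\mathcal N\le C\ka^{-2}+C\delta\ka\mathcal N$. Hence $\mathcal N\le C\ka^{-2}$ if $c_0$ is small, and \eqref{eq.iter} gives $\|R(\la)f-w\|\le C\delta/\ka$.
\end{proof}

\subsection{Estimates for the evolution problem}

\begin{proof}[Proof of Theorem \ref{th.rate}]
{\bf Step I. Proof of (i).} Let $\|f\|\le1$, fix $(t,x)$, and put
\[
\omega=\frac1t+\frac{K_0^2}{\ell^2},\qquad r=\frac14\min\{\rho(x),\omega^{-1/2}\}.
\]
It suffices to bound $|u^1-u|(t,x)$ by $Ce^{\omega t}\delta/r$. Since $|u^1-u|\le2$, we may assume that $r/\delta$ is large.

By analytic continuation, the Laplace transform $v$ of $u$ solves the effective problem for all $\re\la>0$. At an end, define $u$ as a weak-$*$ limit in time from inside the edge; its Laplace transform is $v_j$. Then $g(x')$ is the Laplace transform of $\int u(\cdot-s,y)\,\mu_{x'}(ds,dy)$, which is bounded by $1$. Hence $(H-\nu)g$ is the Laplace transform of a function $u_b$ with $|u_b|\le Ce^{-c_1z}$.

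Let $D(t',\cdot)=e^{-\omega t'}(u^1-u-u_b)(t',\cdot)$ in $\Omega$, extended by zero to $t'<0$. It is bounded by $C$. Since $\omega\le r^{-2}$, the number $\la=\omega+i\theta$ satisfies \eqref{eq.range} for $|\theta|\le c_0^2/(2\delta^2)$. For these $\theta$, Lemma \ref{lem.res} bounds the Fourier transform of $D$ in time:
\begin{equation}\label{eq.Dhat}
|\widehat D(\theta,\cdot)|\le C\delta|\theta|^{-1/2}.
\end{equation}
Apply Lemma \ref{lem.mean} to $u^1$ and to $u$. Within distance $r$ of $x$ we have $|u_b|\le Ce^{-c_1r}$, so
\[
(u^1-u)(t,x)=e^{\omega t}\iint\widetilde\Psi(s,z)D(t-s,x+z)\,ds\,dz+O(1/r),\qquad\widetilde\Psi=e^{-\omega s}\Psi_r .
\]
Here $|\partial_s^i\widetilde\Psi|\le Cr^{-3-2i}$ for $i=0,1$. Convolve $\widetilde\Psi$ in $s$ with a Schwartz mollifier at scale $\delta^2$ whose Fourier transform is supported in $|\theta|\le c_0^2/(2\delta^2)$. This changes $\widetilde\Psi$ by $O(\delta^2/r^2)$ in $L^1$. By Parseval's identity and \eqref{eq.Dhat}, the double integral is at most
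\[
C\frac{\delta^2}{r^2}+C\delta\int_\rr\frac{|\theta|^{-1/2}}{1+r^2|\theta|}\,d\theta\le C\frac\delta r .
\]

{\bf Step II. Proof of (ii).} By \eqref{eq.alpha} the recorded point is always an end. Let $\tilde u$ be the solution with the Robin condition and $\tilde v$ its Laplace transform. This condition is \eqref{eq.eff} with the delays set to zero, and the proof of Lemma \ref{lem.local} applies to it. The difference $v-\tilde v$ solves the problem of that lemma with $f=0$ and $|e_j|\le\ka^2\bar\tau\|\tilde v\|\le C\bar\tau$. Hence $\|v-\tilde v\|\le C\bar\tau/(\delta\ka)$ on the whole line $\re\la=\omega$. Lemma \ref{lem.mean} and Parseval's identity give $|u-\tilde u|(t,x)\le Ce^{\omega t}\bar\tau/(\delta r)$.

{\bf Step III. Proof of (iii).} After dilation $\delta=1$ and $\la=\ka^2$, where $\ka$ is the original $\eps$. We must show that the two resolvents differ by at least $c/\ka$ at $x_0=1/\ka$ for some datum. By monotone approximation we may use indicators of open intervals as data. Let $I=(2,5)$ and $I_\vartheta=(3,3+\vartheta)$, with $0<\vartheta<1$. Let particles in $Z$ jump at rate one to a uniform point of $I_\vartheta$. The constants below do not depend on $\vartheta$.

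By \eqref{eq.S}, $R(\la)1_I\le C/\ka$. Let $w=R(\la)1_{I_\vartheta}$ and $w_0=\inf_{I_\vartheta}w$. In $Z$ we have $w\ge w_0/(1+\ka^2)$, and in $I_\vartheta$ we have $\cG1_{I_\vartheta}\ge c$. Lemma \ref{lem.barrier} gives $w_0\ge c+(1-C\ka)w_0$. Thus $w_0\ge c/\ka$, and then $w(x_0)\ge c/\ka$.

Now let $\cF$ be arbitrary. Let $\psi$ be the product of $1_{I_\vartheta}*(2-|\cdot|/2)$ and a fixed cutoff function, supported in $I$ and equal to one on $[3,4]$. Then $\psi\ge0$ and $\la\psi-\psi''\le C\vartheta1_I-1_{I_\vartheta}$. Since $\Phi_w^\la(\psi)\le0$, Lemma \ref{lem.max} gives $R_\cF(\la)(\la\psi-\psi'')\ge\psi\ge0$. Hence $R_\cF(\la)1_{I_\vartheta}\le C\vartheta R_\cF(\la)1_I$. If the resolvents differ at $x_0$ by at most $\eta$ for both data, then
\[
c/\ka-\eta\le C\vartheta(C/\ka+\eta).
\]
For a small fixed $\vartheta$ this forces $\eta\ge c'/\ka$.
\end{proof}

\section{Convergence to the Laplacians $\Delta_{A,B}$}\label{sect-lap}

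\begin{lemma}\label{lem.dim}
Let $\cM=\ker(A,B)$. Suppose that, for some $\la>0$, \eqref{eq.AB} has a bounded solution for every $f\in C_c(\Go)$. Then this solution is unique, the pairs $(\uv,\uv')$ fill $\cM$ as $f$ varies, and there is a matrix $T_\la$ with
\[
\cM=\{(p,p'):p=T_\la(p'-\Lambda_\la p)\}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq.param} the map $(p,p')\mapsto p'-\Lambda_\la p$ sends $\cM$ onto $\mathbb C^n$. It is bijective because $\dim\cM=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.lap}]
{\bf Step I. Proof of (i).} The maximum principle passes to the limit, so it is necessary. Assume that it holds. Let $D$ be the positive diagonal matrix with $D\one=-\Lambda_\la\one=(\la\int\varphi_j^\la)_j$. Data $f\ge0$ concentrating at an end show that $T_\la\ge0$ entrywise. Data increasing to $1$ show that $T_\la D\one\le\one$. Hence
\[
Q_\la=D-DT_\la D
\]
has nonpositive off-diagonal entries and nonnegative row sums. The Robin condition $\uv'=Q_\la\uv$ is therefore a Feller--Wentzell condition, and it is a relaxation limit by Theorem \ref{th.class}. The linear map
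\[
(p,p')\mapsto\big(D^{-1}(p'-\Lambda_\la p),\ p'-(\Lambda_\la+D)p\big)
\]
sends $\cM$ into the graph of $Q_\la$. It tends to the identity as $\la\to\infty$, because $\Lambda_\la+\sqrt\la\,I\to0$. So these graphs converge to $\cM$. For a fixed spectral parameter and a fixed datum, the Robin solutions are bounded, and their limit points solve \eqref{eq.AB}. Lemma \ref{lem.dim} and the diagonal principle finish the proof.

{\bf Step II. Proof of (ii).} If $K_\eps$ is symmetric, $\la R_\eps(\la)$ is a self-adjoint contraction in $L^2$ and a contraction in $L^1$. The convergence in Lemma \ref{lem.compact} then holds in $L^2$. So the limit operators $R_0(\la)$ are self-adjoint and satisfy the resolvent identity. For $\psi\in C_c^\infty(\Go)$ and $f\in C_c(\Go)$,
\[
\big(R_0(\la)(\la\psi-\psi''),f\big)=\big(\la\psi-\psi'',R_0(\la)f\big)=(\psi,f).
\]
Thus $R_0(\la)$ has dense range, and it is the resolvent of a self-adjoint extension of $\partial_x^2|_{C_c^\infty(\Go)}$. Every such extension is a $\Delta_{A,B}$, see \cite{KS}.

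Conversely, let $\Delta_{A,B}$ be self-adjoint and obey the maximum principle. Its resolvent is $R_D(\la)+\sum(T_\la)_{jk}\varphi_j^\la\otimes\varphi_k^\la$, so $T_\la$ and $Q_\la$ are symmetric. By Step I it is enough to obtain $\uv'=Q\uv$, with $Q=Q_\la$, from symmetric kernels.

Fix $\delta<\ell/4$. Take $K_\eps=-Q_{jk}\delta^{-2}$ on $Z_j\times Z_k$ for $j\ne k$, and $K_\eps=J_\eps(d(x,y))$ elsewhere. Take $q_\eps=(Q\one)_j/\delta$ on $Z_j$. Then $\cL_\eps=\cL_\eps^0+\mathcal B$, where $\cL^0_\eps$ has no jumps between different sets $Z_j$, and
\[
\mathcal Bv=-\frac1\delta\sum_j\Big(Q_{jj}v+\sum_{k\ne j}\frac{Q_{jk}}\delta\int_{Z_k}v\Big)1_{Z_j}
\]
is self-adjoint and nonpositive. Let $\psi$ be smooth with bounded support and constant near each end. By Taylor's formula and the bound \eqref{eq.long}, $\cL_\eps^0\psi\to\psi''$ uniformly. We test the resolvent equation with $\psi$ and use that $R_\eps(\la)f$ is bounded in $L^1\cap L^\infty$. It follows that $R_\eps(\la)f$ converges weakly to the unique solution $v^\delta$ of $\la v-v''-\mathcal Bv=f$ with Neumann conditions at all ends.

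The functions $v^\delta$ are uniformly bounded, and hence uniformly Lipschitz on each edge. Integration over $Z_j$ shows that the inward derivative at distance $\delta$ from $j$ is $(Q\uv^\delta)_j+O(\delta)$. So $v^\delta$ tends to the Robin solution as $\delta\to0$. A diagonal argument gives the required family.

{\bf Step III. An identity for the limit points.} Constants may now depend on $\Gamma$, $\la$ and $f$. The matrix $I-\sigma\Lambda-\langle1\rangle$ has nonpositive off-diagonal entries. Since $\sum_k\varphi_k\le1-c\bar\rho$, its $j$th row sum is at least $c(\sigma+\int(\bar s+\bar\rho)\,d\mu_j)$. Hence $\sG$ exists, $\sG\ge0$, and
\begin{equation}\label{eq.tight}
\sG\Big(\sigma+\int(\bar s+\bar\rho)\,d\mu_j\Big)_j\le C\one .
\end{equation}
Let $v^\eps=R_{\cF_\eps}(\la)f$. By Theorem \ref{th.rate}, $v^\eps$ and $R_\eps(\la)f$ have the same limit points. Let $\la\ge1$ and $\xi^\eps=(\uv^\eps)'-\Lambda\uv^\eps$. The functions $v^\eps$ are bounded in $W^{2,\infty}$, and $|v^\eps|\le C\sum_k\varphi_k$. Taylor's formula at the ends gives
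\[
e^{-\la s}v^\eps(y)=e^{-s}\sum_k\varphi_k(y)\Big(v_k^\eps+\bar\rho\,\xi^\eps_k-(1-e^{-(\la-1)s})v_k^\eps+O(\bar\rho^{\,2}+\bar s\bar\rho)\Big).
\]
Assume the second limit in \eqref{eq.crit}. By \eqref{eq.tight} and the inequality $\bar s\bar\rho\le\eta\bar s+\bar\rho^{\,2}/\eta$, we also have $\sG\langle\bar s\bar\rho\rangle\to0$. Insert the expansion in \eqref{eq.eff} and apply $\sG$. Pass to a subsequence along which
\[
v^\eps\to v,\qquad\sG\big(\sigma I+\langle\bar\rho\rangle\big)\to T',\qquad\sG\langle1-e^{-(\la-1)s}\rangle\to E_\la .
\]
We obtain
\begin{equation}\label{eq.ident}
\uv+E_\la\uv=T'\xi,\qquad\xi=\uv'-\Lambda\uv .
\end{equation}

{\bf Step IV. Proof of (iii).} Assume \eqref{eq.crit}, and consider a convergent subsequence as in Lemma \ref{lem.compact}. Then $T'=T\ge0$ and $E_\la T=0$, so \eqref{eq.ident} reads $(I+E_\la)(\uv-T\xi)=0$. Since $se^{-s}\le\bar s$, \eqref{eq.tight} gives $\|E_\la\|\le C(\Gamma)(\la-1)$. Thus $\uv=T\xi$ for $\la$ slightly larger than $1$, and by analyticity for all $\la>0$. This is \eqref{eq.AB} with $A=I+T\Lambda$ and $B=-T$. By Lemma \ref{lem.dim} the limit does not depend on the subsequence.

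Conversely, suppose that the family relaxes to $\Delta_{A,B}$, and let $T=T_1\geq0$. Take $\la=1$ and $f=\psi-\psi''$ with $\psi\in C_c^\infty(\Go)$. Then $\xi^\eps=0$, and \eqref{eq.eff} gives
\[
\sG\Big(\int e^{-s}\psi\,d\mu_j\Big)_j=\uv^\eps\to0 .
\]
For every $\eta>0$ there is such a $\psi$ with $\bar\rho^{\,2}\sum_k\varphi_k\le\eta\bar\rho+\psi$. With \eqref{eq.tight}, this proves the second limit in \eqref{eq.crit}. For $\la=1$ we have $E_1=0$ and $\xi$ is arbitrary, so \eqref{eq.ident} gives $T'=T$. This is the first limit. For $\la=2$, \eqref{eq.ident} now gives $E_2\uv=0$, and $\uv$ runs over the range of $T$. Hence $E_2T=0$. Since $\bar s\le2(1-e^{-s})$, the third limit follows.

{\bf Step V. Proof of (iv).} By Theorem \ref{th.rate}(ii), $R_\eps(\la)f$ and the Robin resolvents have the same limit points. Suppose that $\ker(P-I,\sigma I)\to\cM$ along a subsequence. Then the boundary values of all these limit points lie in $\cM$. By Lemmas \ref{lem.compact} and \ref{lem.dim}, the subsequence relaxes to the Laplacian defined by $\cM$, and this limit determines $\cM$. The compactness of the Grassmannian gives the result.
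\end{proof}

\section{Appendix}

Here $J$ is bounded and supported in $[-1,1]$. We write $J_0=\int J$, so that $Lv=J*v-J_0v$. The symbol $\psi(\theta)=J_0-\widehat J(\theta)$ is smooth and even. It satisfies $\psi=\theta^2+O(\theta^4)$ and $\psi\ge c\min\{1,\theta^2\}$. All the derivatives of $\widehat J$ belong to $L^2\cap L^\infty$.

The first lemma is a multiplicative form of the classical convergence of the overshoot.

\begin{lemma}\label{lem.half}
There is a probability $\nu$ on $(-1,0]$ for which \eqref{eq.doeblin} holds.
\end{lemma}

\begin{proof}
Let $p=J/J_0$. Since $p$ is bounded below near $0$, there is $k\ge2$ with $p^{*k}\ge c$ on $[-2,2]$. Suppose that $\phi\ge0$ on $(z-1,\infty)$ and $\phi=p*\phi$ on $(z,\infty)$. For $x,x'\in(z+k,z+k+1]$ we have the Harnack inequality
\begin{equation}\label{eq.harnack}
\phi(x)=p^{*k}*\phi(x)\ge c\int_{x-2}^{x+2}\phi\ge c'\phi(x').
\end{equation}
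Let $g\ge0$ be bounded. For $z\ge0$ let $M_+(z)$ and $M_-(z)$ be the supremum and the infimum of $Hg$ over $(z-1,\infty)$. By optional stopping they equal those over $(z-1,z]$. Applying \eqref{eq.harnack} to $Hg-M_-(z)$, we get
\[
(M_+-M_-)(z+k+1)\le(1-c')(M_+-M_-)(z).
\]
Hence $H(z,\cdot)$ converges in total variation to a probability $\nu$, and $M_-\le\nu(g)\le M_+$. Applied to $Hg$ itself, \eqref{eq.harnack} gives $M_-(k+1)\ge c'M_+(k+1)$. Therefore, for $z\ge k+1$,
\[
Hg(z)\ge c'\nu(g),\qquad|Hg(z)-\nu(g)|\le Ce^{-c_1z}\nu(g).
\]
From any $z>0$ the walk passes $k+1$ by steps to the right with a probability bounded below. This proves the first part of \eqref{eq.doeblin} for large $C_1$. Finally, $z\le h\le z+1$ by definition, and $h(z)=p*h(z)\ge\int_0^1sp(s)\,ds$ for $z>0$.
\end{proof}

\begin{lemma}\label{lem.inter}
There is a finite signed measure $\mathfrak b$ such that $L(v-\mathfrak b*v'')=v''$ whenever $v''$ is a bounded Borel function on $\rr$.
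\end{lemma}

\begin{proof}
The function $1/\psi-\theta^{-2}-1/J_0$ is smooth at the origin and belongs to $H^1(\rr)$. So it is the Fourier transform of an integrable function, and $1/\psi-\theta^{-2}$ is the transform of a finite measure $\mathfrak b$. By Taylor's formula, $Lv=\Theta*v''$ with $\Theta\in L^1$ and $\widehat\Theta=\psi/\theta^2$. The claim reduces to the identity $\widehat\Theta+\psi\,\widehat{\mathfrak b}=1$.
\end{proof}

\begin{lemma}\label{lem.mean}
There is $\Psi\in C_c^\infty(\rr^2)$, supported in $[0,1]\times[-1,1]$, such that $\Psi_r(s,z)=r^{-3}\Psi(s/r^2,z/r)$ has the following property. Let $r\ge4$, let $|w|\le1$, and let $w_t=Lw$ in $[t-r^2,t]\times[x-r,x+r]$. Then
\[
\Big|w(t,x)-\iint\Psi_r(s,z)w(t-s,x+z)\,ds\,dz\Big|\le\frac Cr .
\]
For solutions of the heat equation the left hand side is zero.
\end{lemma}

\begin{proof}
Let $p_s$ be the law of the free walk at time $s$. We claim that
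\begin{equation}\label{eq.llt}
\int(s+z^2)\,|p_s-G_s|(dz)\le C .
\end{equation}
This is clear for $s\le1$. For $s\ge1$ the atom $e^{-sJ_0}$ of $p_s$ is harmless. The rest of $p_s-G_s$ is a function $F$ with $\widehat F=e^{-s\psi}-e^{-sJ_0}-e^{-s\theta^2}$. For $i\le3$ we have $|\partial^i\widehat F|\le Cs^{i/2-1}e^{-cs\theta^2}$ on $[-1,1]$, and the $L^2$ norm of $\partial^i\widehat F$ outside this interval is exponentially small in $s$. Hence $\|z^iF\|_{L^2}\le Cs^{i/2-5/4}$. The Cauchy--Schwarz inequality with the weight $(s+z^2)^{-1/2}$ gives \eqref{eq.llt}.

Let $\chi(s,z)=\chi_0(s/r^2,z/r)$, where $\chi_0\in C_c^\infty([0,1)\times(-1,1))$ equals one on $[0,\frac12]\times[-\frac12,\frac12]$. Write $w$ for $w(t-s,x+z)$. Integrating the derivative of $s\mapsto\int\chi w\,dp_s$, we get
\[
w(t,x)=-\int_0^{r^2}\!\!\int\big(\chi_sw+L(\chi w)-\chi Lw\big)\,dp_s\,ds .
\]
The integrand is $O(1/r)$, and it vanishes unless $s+z^2\ge cr^2$. By \eqref{eq.llt}, replacing $p_s$ with $G_s$ costs $O(1/r)$. Since $L$ is symmetric, $w$ is then integrated against
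\[
-\chi_sG+\int J(z')\big(\chi(s,z+z')-\chi(s,z)\big)G_s(z+z')\,dz'=(\chi_{zz}-\chi_s)G+2\chi_z\partial_zG+O(r^{-4}),
\]
over a set of area $O(r^3)$. The main term is $\Psi_r$. For the heat equation the same computation is exact.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMRT} F. Andreu-Vaillo, J. M. Maz\'on, J. D. Rossi and J. J. Toledo-Melero, \emph{Nonlocal diffusion problems}, Math. Surveys Monogr. 165, Amer. Math. Soc., 2010.

\bibitem{BK} G. Berkolaiko and P. Kuchment, \emph{Introduction to quantum graphs}, Math. Surveys Monogr. 186, Amer. Math. Soc., 2013.

\bibitem{BP} A. Bobrowski and A. Pilipenko, \emph{Analytic and stochastic description of Brownian motions on star graphs}, arXiv:2511.20039.

\bibitem{BR} A. Bobrowski and E. Ratajczyk, \emph{From snapping out Brownian motions to Walsh's spider processes on star-like graphs}, arXiv:2406.16800.

\bibitem{BCDP} S. Bonaccorsi, F. Colantoni, M. D'Ovidio and G. Pagnini, \emph{Non-local boundary value problems, stochastic resetting and Brownian motions on graphs}, arXiv:2209.14135.

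\bibitem{BD} S. Bonaccorsi and M. D'Ovidio, \emph{Sticky Brownian motions on star graphs}, Fract. Calc. Appl. Anal. 27 (2024); arXiv:2311.07521.

\bibitem{CERW} C. Cort\'azar, M. Elgueta, J. D. Rossi and N. Wolanski, \emph{How to approximate the heat equation with Neumann boundary conditions by nonlocal diffusion problems}, Arch. Ration. Mech. Anal. 187 (2008), 137--156.

\bibitem{DA} \emph{Discrete approximations of Feller's Brownian motions}, preprint, arXiv:2612.16057.

\bibitem{EFJP} D. Erhard, T. Franco, M. Jara and E. Pimenta, \emph{A functional central limit theorem for the general Brownian motion on the half-line}, arXiv:2408.06830.

\bibitem{EFM} D. Erhard, T. Franco and W. Muricy, \emph{The most general Brownian motion on the line and on two closed half-lines}, arXiv:2512.18874.

\bibitem{Fe} W. Feller, \emph{The parabolic differential equations and the associated semi-groups of transformations}, Ann. of Math. 55 (1952), 468--519.

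\bibitem{HS} J. M. Harrison and L. A. Shepp, \emph{On skew Brownian motion}, Ann. Probab. 9 (1981), 309--313.

\bibitem{IL} I. A. Ibragimov and Yu. V. Linnik, \emph{Independent and stationary sequences of random variables}, Wolters-Noordhoff, 1971.

\bibitem{IRS} L. I. Ignat, J. D. Rossi and A. San Antol\'{\i}n, \emph{Asymptotic behaviour for local and nonlocal evolution equations on metric graphs with some edges of infinite length}, arXiv preprint, May 2020.

\bibitem{IM} K. It\^o and H. P. McKean, \emph{Brownian motions on a half line}, Illinois J. Math. 7 (1963), 181--231.

\bibitem{KT} L. Koralov and X. Tao, \emph{A criterion for convergence of diffusion processes on graphs}, arXiv:2609.22520.

\bibitem{KPS} V. Kostrykin, J. Potthoff and R. Schrader, \emph{Brownian motions on metric graphs I. Definition, Feller property, and generators}, arXiv:1012.0733.

\bibitem{KS} V. Kostrykin and R. Schrader, \emph{Laplacians on metric graphs: eigenvalues, resolvents and semigroups}, Contemp. Math. 415 (2006), 201--225.

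\bibitem{LW} L. Li and Z. Wang, \emph{From boundary random walks to Feller's Brownian motions}, arXiv:2512.24734.

\bibitem{Nu} E. Nummelin, \emph{A splitting technique for Harris recurrent Markov chains}, Z. Wahrsch. Verw. Gebiete 43 (1978), 309--318.

\bibitem{PP} I. Pavlyukevich and A. Pilipenko, \emph{Walsh's Brownian motion and Donsker scaling limits of perturbed random walks}, arXiv:2310.10809.

\bibitem{Pi} A. Pilipenko, \emph{Functional limit theorems for perturbed random walks}, arXiv:2609.17262.

\bibitem{We} F. Werner, \emph{Brownian motions on metric graphs with non-local boundary conditions I: Characterization}, arXiv:1805.06709.

\end{thebibliography}

\end{document}
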